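# A short proof of the triviality theorem for expanding Ricci almost solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pigola, Rigoli, Rimoldi and Setti proved that a complete expanding gradient Ricci almost soliton is trivial under certain growth conditions. Their proof uses a weighted volume comparison theorem and a weak maximum principle at infinity. We prove the full theorem by applying the second variation of length at a maximum point of $|\nabla f|^2-\varepsilon r$. The argument also covers non-gradient vector fields, and a small variant enlarges the range of exponents.

## 1. Introduction

Let $(M,g)$ be a complete connected Riemannian manifold of dimension $m\ge2$, and let $r$ be the distance from a fixed point $o$. A *Ricci almost soliton* structure is a smooth vector field $X$ and a smooth function $\lambda$ such that

$$
\operatorname{Ric}+\tfrac12\mathcal L_Xg=\lambda g. \tag{1}
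$$

It is *expanding* if $\lambda<0$, *gradient* if $X=\nabla f$, and *trivial* if $X\equiv0$. Throughout the paper we assume (1) and

$$
\lambda<0,\qquad\text{and either } m=2 \text{ or } \langle X,\nabla\lambda\rangle\le0 \text{ on } M. \tag{2}
$$

Conditions at infinity are vacuous when $M$ is compact.

**Theorem 1.** *Let $\alpha>-2$, $0\le\sigma\le2/3$, and*

$$
\min\{0,-\alpha\}\le\mu\le
\begin{cases}
1-3\sigma/2&\text{if }\sigma\ge\alpha,\\
1-\sigma-\alpha/2&\text{if }\sigma<\alpha.
\end{cases} \tag{3}
$$

*Assume that $|X|^2=o(r^\sigma)$ at infinity if $\sigma>0$, and that $|X|$ is bounded if $\sigma=0$. Assume also that, for some constants $B\ge A>0$,*

$$
-(m-1)B^2(1+r^2)^{\alpha/2}\le\lambda\le-(m-1)A^2(1+r^2)^{-\mu/2}. \tag{4}
$$

*Then $X\equiv0$.*

For $X=\nabla f$ this is exactly the first main theorem of Pigola, Rigoli, Rimoldi and Setti [12] (Theorem 0.2 in the arXiv version).

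### Previous work

The proof in [12] is the only proof of the full gradient statement that I know. After a Bochner formula, it takes four further steps.

1. It proves a weighted Laplacian comparison theorem and extends it weakly across the cut locus, following [13, Theorem 2.4].
2. It deduces a weighted volume comparison theorem, following [13, Theorem 2.14].
3. It estimates the solution of $h''=B^2(1+t^2)^{\alpha/2}h$ by [13, Proposition 2.11].
4. It applies a weak maximum principle for unbounded functions under volume growth conditions. This is a version of a theorem of Mari, Rigoli and Setti [6, Theorem 5.2], and is quoted without proof.

More is known when $\lambda$ is constant.

- Petersen and Wylie [11] treated the case in which $|X|$ attains its maximum.
- Pigola, Rimoldi and Setti [14] treated bounded $\nabla f$.
- Munteanu and Wang [8, Theorem 5.1] proved that a nontrivial gradient expander with $\lambda=-1/2$ has $\sup_{\partial B_R(o)}(-f)\sim R^2/4$. This gives the optimal growth threshold for gradient Ricci solitons.
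- Mastrolia and Rigoli [7] proved a non-gradient triviality theorem under additional assumptions on Ricci curvature and volume growth.
- Catino, Mastrolia, Monticelli and Rigoli [3] proved the Omori–Yau principle for $\Delta-\langle X,\nabla\,\cdot\,\rangle$ on every complete Ricci soliton.

These results do not cover Theorem 1, where $|X|$ may be unbounded and $\lambda$ may tend to $0$ or to $-\infty$.

### What is new

We replace steps 1–4 by one calculation on a short geodesic segment (Lemma 3), applied at a maximum point of $|X|^2-\varepsilon r$. The same linear penalty works for all $\alpha,\sigma,\mu$, including the endpoint cases.

The proof needs no volume estimate, comparison ODE, weak formulation or maximum principle at infinity. It never differentiates $r$, so the cut locus needs no treatment. Apart from Hopf–Rinow, it uses only the contracted Bianchi identity, the Ricci identity, and the first and second variation of length.

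The proof also removes the hypothesis that $X$ is a gradient. Section 3, which is not needed for Theorem 1, removes the restriction $\sigma\le2/3$ and enlarges the range of $\mu$ when $\sigma>0$.

The individual devices are classical. Penalizing by distance goes back to Omori [9], Ekeland [5] and Yau [16], and avoiding the cut locus by upper bounds for distance goes back to Calabi [2]. Fitting the length of the segment to the curvature bound is as in Perelman [10, Lemma 8.3]. The drift is integrated by parts as in Wei–Wylie [15]. That the penalty tends to zero for a bounded function is familiar from viscosity solutions [4]. The identity in Lemma 2 is known: see [12, Lemma 2.1], and [1] for general $X$. None of these works is invoked in the proof.

## 2. Proof of Theorem 1

Write $u=|X|^2$ and $Lv=\Delta v-\langle X,\nabla v\rangle$.

**Lemma 2.** *We have $Lu\ge2|\lambda|u$. In particular, if $u$ attains its maximum on $M$, then $X\equiv0$.*

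*Proof.* Apply the operator $T\mapsto2\operatorname{div}T-d\operatorname{tr}T$ to (1). It annihilates $\operatorname{Ric}$ by the contracted Bianchi identity, so

$$
\nabla^i\nabla_iX_j+\bigl(\nabla^i\nabla_jX_i-\nabla_j\nabla^iX_i\bigr)=(2-m)\nabla_j\lambda .
$$

The bracket equals $R_{ij}X^i$ by the Ricci identity. Pairing with $X$ gives

$$
\tfrac12\Delta u=|\nabla X|^2-\operatorname{Ric}(X,X)-(m-2)\langle X,\nabla\lambda\rangle .
$$

Evaluating (1) on $(X,X)$ gives $\frac12\langle X,\nabla u\rangle=\lambda u-\operatorname{Ric}(X,X)$. Subtracting and using (2), we get

$$
\tfrac12Lu=|\nabla X|^2-\lambda u-(m-2)\langle X,\nabla\lambda\rangle\ge|\lambda|u .
$$

At a maximum point $Lu\le0$, which forces $\max u=0$. ∎

Define

$$
K(x)=\max_{\overline B_1(x)}|X|+m\max_{\overline B_1(x)}\sqrt{1+|\lambda|}.
$$

**Lemma 3.** *Let $\varepsilon>0$ and $r(x)\ge1$. Suppose that $v$ is smooth near $x$ and that $v-\varepsilon r$ has a local maximum at $x$. Then*

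$$
|\nabla v(x)|=\varepsilon\qquad\text{and}\qquad Lv(x)\le\varepsilon K(x).
$$

*Proof.* Write $K(x)=b+mk$, where $b$ and $k\ge1$ are the two maxima above. Let $\gamma:[0,1/k]\to\overline B_1(x)$ be the final segment of a unit-speed minimizing geodesic from $o$ to $x$. For a parallel unit field $e$ along $\gamma$, let $\ell(s)$ be the length of the curve

$$
t\longmapsto\exp_{\gamma(t)}\bigl(skt\,e(t)\bigr),\qquad 0\le t\le1/k .
$$

This curve joins $\gamma(0)$ to $\exp_x(se)$. Hence $r(\exp_x(se))\le r(\gamma(0))+\ell(s)$, with equality at $s=0$. It follows that

$$
s\longmapsto v(\exp_x(se))-\varepsilon\ell(s),
$$

which is smooth near $0$, has a local maximum at $0$.

The first variation formula gives $\ell'(0)=\langle e,\dot\gamma\rangle$. Since $e$ is arbitrary, $\nabla v(x)=\varepsilon\dot\gamma(1/k)$, which proves the first claim.

The second variation formula has no boundary term here, because the transverse curves are geodesics. With $e^\perp$ the component of $e$ normal to $\dot\gamma$, it gives

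$$
\operatorname{Hess}_xv(e,e)\le\varepsilon\ell''(0)
=\varepsilon k^2\int_0^{1/k}\Bigl(|e^\perp|^2-t^2\langle R(e,\dot\gamma)\dot\gamma,e\rangle\Bigr)dt .
$$

Summing over a parallel orthonormal frame,

$$
\Delta v(x)\le\varepsilon k^2\int_0^{1/k}\bigl(m-1-t^2\operatorname{Ric}(\dot\gamma,\dot\gamma)\bigr)dt .
$$

Put $h(t)=\langle X,\dot\gamma(t)\rangle$. By (1), $-\operatorname{Ric}(\dot\gamma,\dot\gamma)=|\lambda|+h'$. Integrate $t^2h'$ by parts. The boundary term is $\varepsilon h(1/k)=\langle X,\nabla v\rangle(x)$, which we move to the left. Since $|\lambda|\le k^2$ and $|h|\le b$ along $\gamma$,

$$
Lv(x)\le\varepsilon k^2\int_0^{1/k}\bigl(m-1+t^2|\lambda|-2th\bigr)dt
\le\varepsilon\Bigl((m-1)k+\frac k3+b\Bigr)\le\varepsilon K(x).\qquad∎
$$

*Proof of Theorem 1.* Put $\beta=\frac12\max\{\alpha,\sigma\}\ge0$. The upper bound in (3) says precisely that $\mu+\beta\le1-\sigma$. On $\{r\ge1\}$, the hypotheses on $X$ and $\lambda$ give $K=O(r^\beta)$ and $1/|\lambda|=O(r^\mu)$. So there is a constant $C$ such that

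$$
\frac{K}{2|\lambda|}\le Cr^{1-\sigma}\qquad\text{on }\{r\ge1\}. \tag{5}
$$

Suppose that $X\not\equiv0$. Since $u=o(r)$, for each $\varepsilon>0$ the function $u-\varepsilon r$ attains its maximum at some point $x_\varepsilon$. Writing $r_\varepsilon=r(x_\varepsilon)$, we have

$$
u(x_\varepsilon)-\varepsilon r_\varepsilon\ge u(p)-\varepsilon r(p)\qquad\text{for all }p\in M. \tag{6}
$$

By (6), any accumulation point of $x_\varepsilon$ as $\varepsilon\to0$ would maximize $u$, which Lemma 2 forbids. Thus $r_\varepsilon\to\infty$.

For small $\varepsilon$, apply in turn (6) with $p=o$, Lemma 2, and Lemma 3 together with (5):

$$
\varepsilon r_\varepsilon\;\le\;u(x_\varepsilon)\;\le\;\frac{Lu(x_\varepsilon)}{2|\lambda(x_\varepsilon)|}\;\le\;C\varepsilon r_\varepsilon^{\,1-\sigma}. \tag{7}
$$

If $\sigma>0$, this gives $r_\varepsilon^\sigma\le C$, contradicting $r_\varepsilon\to\infty$.

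If $\sigma=0$, then $U=\sup u$ is finite, and (6) gives $\liminf_{\varepsilon\to0}\bigl(u(x_\varepsilon)-\varepsilon r_\varepsilon\bigr)\ge U$. Since $u\le U$, it follows that $u(x_\varepsilon)\to U$ and $\varepsilon r_\varepsilon\to0$. Now (7) gives $U=0$, again a contradiction. ∎

## 3. A stronger statement

Applying Lemma 3 to a root of $|X|$ handles every polynomial growth rate. In this section we assume (1) and (2), but not the hypotheses of Theorem 1.

**Theorem 4.** *If $X\not\equiv0$ and $|X|=o(r^N)$ for some $N>0$, then $M$ is noncompact and*

$$
\liminf_{r(x)\to\infty}\frac{r(x)\,|\lambda(x)|}{K(x)}\le N .
$$

*Proof.* The function $v=|X|^{1/N}$ is continuous and is $o(r)$, so $v-\varepsilon r$ attains its maximum at some $x_\varepsilon$. As before, Lemma 2 forces $r(x_\varepsilon)\to\infty$ as $\varepsilon\to0$.

For small $\varepsilon$, comparison with the value at $o$ gives $v(x_\varepsilon)\ge\varepsilon r(x_\varepsilon)>0$. In particular, $v$ is smooth near $x_\varepsilon$. Since $u=v^{2N}$, Lemmas 2 and 3 give, at $x_\varepsilon$,

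$$
2|\lambda|\le\frac{Lu}{u}
=2N\frac{Lv}{v}+2N(2N-1)\frac{|\nabla v|^2}{v^2}
\le\frac{2NK}{r}+\frac{4N^2}{r^2}.
$$

As $K\ge1$, we obtain $r|\lambda|/K\le N+2N^2/r$ at $x_\varepsilon$. Let $\varepsilon\to0$. ∎

**Corollary 5.** *Let $\sigma\ge0$ and $\alpha,\mu\in\mathbb R$. Suppose that $|X|^2=O(r^\sigma)$, that (4) holds, and that*

$$
\mu<1-\tfrac12\max\{\alpha,\sigma\}. \tag{8}
$$

*Then $X\equiv0$.*

*Proof.* With $\beta=\frac12\max\{\alpha,\sigma\}$, we have $r|\lambda|/K\ge c\,r^{1-\mu-\beta}$ for $r\ge1$ and some $c>0$. This tends to infinity by (8). Apply Theorem 4 with any $N>\sigma/2$. ∎

The threshold in (8) exceeds the upper bound in (3) by $\sigma$, and $\sigma$ may now be arbitrarily large.

The strict inequality in (8) cannot be relaxed in general. The Gaussian expander, with $M=\mathbb R^m$, $X(x)=-x$ and $\lambda=-1$, is nontrivial and has $\alpha=\mu=0$ and $\sigma=2$, giving equality in (8). In this example $r|\lambda|/K\to1$ and every $N>1$ is admissible. So the bound $N$ in Theorem 4 cannot be replaced by $\theta N$ for any constant $\theta<1$.
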